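\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Ov}[1]{\overline{#1}}

\begin{document}

\title[Ill posedness for the stochastic Euler system]{An elementary proof of ill posedness for the full Euler system with multiplicative noise}
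\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chiodaroli, Feireisl and Flandoli: for piecewise constant random initial density and temperature and a suitable initial momentum, the full Euler system with multiplicative noise has infinitely many global, adapted, entropy admissible weak solutions. All randomness is removed by scaling. The remaining deterministic problem is solved by one explicit recursion, which adds a single plane wave at each step.
\end{abstract}

\maketitle

\section{Introduction}

In several space dimensions, the energy and entropy balances do not single out a weak solution of the equations of gas dynamics. De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} discovered this by means of convex integration. Arbitrary piecewise constant initial densities were treated by Luo, Xie and Xin \cite{LXX}, and their approach was carried over to the full Euler system by Feireisl et al.\ \cite{FKKM}.

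Noise need not improve the situation, as Breit, Feireisl and Hofmanov\'a \cite{BFH} showed for the isentropic system. Chiodaroli, Feireisl and Flandoli \cite{CFF} then obtained infinitely many global admissible solutions of the \emph{full Euler system}
\begin{equation}\label{euler}
\begin{split}
\D\vr+\Div\vm\dt&=0,\\
\D\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)\dt+\Grad p\dt&=-\frac12\vm\circ\D W,\\
\D E+\Div\Big((E+p)\frac{\vm}{\vr}\Big)\dt&=-E\circ\D W
\end{split}
\end{equation}
in a bounded domain $Q$ with impermeable boundary,
\begin{equation}\label{bc}
\vm\cdot\mathbf n|_{\partial Q}=0.
\end{equation}
The noise $W$ is a real Wiener process, and $\circ$ stands for Stratonovich integration. In terms of the temperature $\vt$, the energy, the pressure and the entropy are
\[
E=\frac12\frac{|\vm|^2}{\vr}+c_v\vr\vt,\qquad p=\vr\vt,\qquad s=c_v\log\vt-\log\vr,
\]
where $c_v=1/(\gamma-1)$, $\gamma>1$. Admissibility means that
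\[
\D(\vr s)+\Div(s\vm)\dt\ge-c_v\vr\circ\D W.
\]

The proof in \cite{CFF} imports two substantial results. One is the existence of wild initial data for the incompressible Euler system \cite{DS2}. The other is the stochastic oscillatory lemma of \cite{BFH}, which makes that construction measurable with respect to the random data. We prove the theorem without either of them. Apart from elementary analysis, we use only It\^o's formula. There are two simplifications.

First, the random data can be scaled out together with the noise. It suffices to construct deterministic flows of speed one. The stochastic solutions are given in terms of these by a formula, from which adaptedness is evident.

Second, we describe a subsolution by weights $\lambda_a(t,x)$ on a fixed finite set of unit velocities. We run through the pairs $a\ne b$ cyclically, each time moving the amount
\[
\lambda_a\lambda_b\cos\big(\nu(k\cdot x-\sigma t)\big),\qquad \nu\gg1,
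\]
from $b$ to $a$, up to a cut-off and a small corrector. The weights stay positive, and they converge because the increments are almost orthogonal. Hence the increments tend to zero, which says that $\lambda_a\lambda_b=0$ in the limit: a single velocity survives at each point. This requires no analysis of a convex hull, no grid on which coefficients are frozen, and no Baire category argument. Since it works at \emph{every} time, the initial momentum needs no separate construction either.

Several ingredients are taken from earlier work. The exponential factor and the random clock come from \cite{CFF}, and the pasting of solutions from \cite{LXX,FKKM}. The linear relaxation, the plane waves joining two states of equal speed, and their third order potential are those of \cite{DS1,DS2}. Solutions with finitely many states were constructed in \cite{LXX}, which is the work closest to our deterministic part; see also Abbatiello and Feireisl \cite{AF}. Adding waves one at a time, with fixed directions and variable amplitudes, goes back to Nash \cite{Na}. Obtaining strong convergence from rapidly growing frequencies is also classical, see \cite{MS} and \cite[Section 5]{DS1}. Our recursion is a many-state version of the scalar toy example in \cite[Section 5.1]{DS3}; the point is that, written in the weights, the toy scheme solves the Euler system itself. Recently, Demmel and Wiedemann \cite{DW} gave a short convex integration scheme for the incompressible system. It freezes coefficients on small cuboids and controls only the total kinetic energy, whereas here the kinetic energy is prescribed pointwise.

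Section \ref{M} contains the notion of solution and the theorem. The deterministic flows are built in Sections \ref{H} and \ref{C}, and they are turned into solutions of \eqref{euler} in Sections \ref{P}--\ref{N}. The stochastic calculus we need is recalled in the Appendix.

\section{Main result}\label{M}

We fix a probability space $(\Omega,\mathfrak F,\mathcal P)$, a complete right continuous filtration $\{\mathfrak F_t\}_{t\ge0}$, and a standard $\{\mathfrak F_t\}$-Wiener process $W$. Solutions are understood as in \cite{CFF}.

\begin{Definition}\label{D}
A triple $[\vr,\vm,E]$ is a \emph{weak solution} of \eqref{euler}, \eqref{bc} with initial data $[\vr_0,\vm_0,E_0]$ if the following holds for all $\varphi\in C^1(\Ov Q)$ and $\bfphi\in C^1(\Ov Q;\R^N)$.
\begin{itemize}
\item Almost surely, $\vr\ge0$ and $E\ge\frac12|\vm|^2/\vr$.
\item The processes $\int_Q\vr\varphi\dx$, $\int_Q\vm\cdot\bfphi\dx$, $\int_QE\varphi\dx$ are continuous adapted semimartingales.
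\item Almost surely, for all $\tau\ge0$,
\begin{align}
\Big[\int_Q\vr\varphi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_Q\vm\cdot\Grad\varphi\dx\dt,\label{mass}\\
\Big[\int_Q\vm\cdot\bfphi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_Q\Big(\frac{\vm\otimes\vm}{\vr}+p\I\Big):\Grad\bfphi\dx\dt\notag\\
&\qquad-\frac12\int_0^\tau\Big(\int_Q\vm\cdot\bfphi\dx\Big)\circ\D W,\label{mom}\\
\Big[\int_QE\varphi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_Q(E+p)\frac{\vm}{\vr}\cdot\Grad\varphi\dx\dt-\int_0^\tau\Big(\int_QE\varphi\dx\Big)\circ\D W,\label{en}\\
\Big[\int_Q\vr s\varphi\dx\Big]_0^\tau&\ge\int_0^\tau\!\!\int_Qs\vm\cdot\Grad\varphi\dx\dt-\int_0^\tau\Big(\int_Qc_v\vr\varphi\dx\Big)\circ\D W,\label{ent}
\end{align}
provided $\bfphi\cdot\mathbf n|_{\partial Q}=0$ in \eqref{mom} and $\varphi\ge0$ in \eqref{ent}. The values at $t=0$ are those given by the initial data.
\end{itemize}
\end{Definition}

If $\partial Q$ is not regular, the condition $\bfphi\cdot\mathbf n|_{\partial Q}=0$ has its usual weak meaning. We use only its consequence $\int_Q\Div\bfphi\dx=0$.

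\begin{Theorem}[\cite{CFF}]\label{T}
Let $Q\subset\R^N$, $N=2,3$, be a bounded domain, partitioned up to a null set into at most countably many disjoint open sets $Q_i$. Let $\vr_0,\vt_0$ be $\mathfrak F_0$-measurable random variables in $L^1(Q)$ that are equal on each $Q_i$ to random constants $\vr_i,\vt_i$, and that obey deterministic bounds
\[
0<\underline\vr\le\vr_0\le\Ov\vr,\qquad0<\underline\vt\le\vt_0\le\Ov\vt\qquad\mathcal P\text{-a.s.}
\]

Then for every $\mathcal E>0$ there is an $\mathfrak F_0$-measurable random field $\vm_0\in L^\infty(Q;\R^N)$ such that
\[
E_0=\frac12\frac{|\vm_0|^2}{\vr_0}+c_v\vr_0\vt_0\quad\text{satisfies}\quad\int_QE_0\dx\ge\mathcal E\quad\mathcal P\text{-a.s.},
\]
and \eqref{euler}, \eqref{bc} has infinitely many weak solutions in $(0,\infty)\times Q$ with initial data $[\vr_0,\vm_0,E_0]$.
\end{Theorem}

\begin{Remark}
In \cite{CFF} the partition is written as $Q=\bigcup_i\Ov Q_i$. That the $Q_i$ fill $Q$ up to a null set is implicit there, since integrals over $Q$ are obtained by summing over the $Q_i$. It is an explicit part of the definition of piecewise constant data in \cite{LXX,FKKM}.
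\end{Remark}

The proof yields a continuum of solutions. They have continuous paths in $L^2(Q)$ and satisfy \eqref{ent} with equality. Almost surely, any two of them differ on every time interval $(0,\delta)$.

\section{Proof of Theorem \ref{T}}

\subsection{Constant initial data}\label{H}

Let $U\subset\R^N$ be a nonempty bounded open set. We call $\vu\in C(\R;L^2(U;\R^N))$ a \emph{unit flow} in $U$ if, for every $\tau\in\R$, we have $|\vu(\tau)|=1$ a.e.\ in $U$ and
\begin{align}
\int_U\vu(\tau)\cdot\Grad\varphi\dx&=0,\label{u1}\\
\Big[\int_U\vu\cdot\bfphi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_U\Big(\vu\otimes\vu-\frac1N\I\Big):\Grad\bfphi\dx\dt\label{u2}
\end{align}
for all $\varphi\in C^1(\Ov U)$, $\bfphi\in C^1(\Ov U;\R^N)$. No boundary condition is imposed on the test functions.

To motivate this notion, note that in the absence of noise any constants $\vr,\vt>0$, together with $\vm=\vr\alpha\vu(\alpha t,x)$, solve the Euler system in $U$. The speed $\alpha>0$ is free, and will serve to balance the pressures of different pieces. The flow $\vu$ does not depend on the data, so it can be taken deterministic.

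\subsection{Convex integration}\label{C}

Given $t_*>0$, we construct two unit flows in $U$ that agree at time $0$ and differ at time $t_*$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(U)$; they involve no integration in time.

\subsubsection{Subsolutions}

Consider the finite set of unit vectors
\[
A=\{\pm e_j\}_{1\le j\le N}\cup\Big\{\frac{\pm e_j\pm e_l}{\sqrt2}\Big\}_{1\le j<l\le N},
\]
with all choices of signs. Let $\{\delta_a\}_{a\in A}$ be the standard basis of the Euclidean space $\R^A$. The moments of $\lambda\in\R^A$ are
\[
V\lambda=\sum_a\lambda_a\,a,\qquad S\lambda=\sum_a\lambda_a\,a\otimes a,\qquad M\lambda=(V\lambda,S\lambda).
\]
Note that $\operatorname{tr}S\lambda=\sum_a\lambda_a$. The map $M:\R^A\to\R^N\times\R^{N\times N}_{\rm sym}$ is onto. Indeed, its range contains $M(\delta_a-\delta_{-a})=(2a,0)$ and $M(\delta_a+\delta_{-a})=(0,2a\otimes a)$, and the matrices $a\otimes a$ span $\R^{N\times N}_{\rm sym}$. We fix a linear right inverse $B$ of $M$.

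A \emph{wave} is a function $g\in C_c^\infty(\R\times U;\R^A)$ such that
\begin{equation}\label{wave}
\operatorname{tr}Sg=0,\qquad\Div Vg=0,\qquad\partial_tVg+\Div Sg=0.
\end{equation}
Let $\Ov\lambda\in\R^A$ be the uniform probability vector. A \emph{subsolution} is a function $\lambda=\Ov\lambda+g$, where $g$ is a wave, whose components are all strictly positive. Its values are thus probability vectors.

Since $A$ is invariant under permutations and sign changes of the coordinates, $M\Ov\lambda=(0,\frac1N\I)$. Integrating \eqref{wave} by parts, we see that every subsolution satisfies
\begin{equation}\label{sub}
\begin{split}
\int_UV\lambda(\tau)\cdot\Grad\varphi\dx&=0,\\
\Big[\int_UV\lambda\cdot\bfphi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_U\Big(S\lambda-\frac1N\I\Big):\Grad\bfphi\dx\dt
\end{split}
\end{equation}
for all $\tau$, $\varphi$, $\bfphi$ as above. For $\lambda=\delta_{\vu}$ these identities become \eqref{u1}, \eqref{u2}. Our task is therefore to drive $\lambda$ to the vertices $\delta_a$.

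\subsubsection{Plane waves}

The potential in the next proof is that of \cite[Section 4]{DS2}.

\begin{Lemma}\label{L}
Let $a,b\in A$, $a\ne b$. There are a phase $\ell(t,x)=k\cdot x-\sigma t$, $|k|=1$, and linear differential operators $G^{ab}_\nu$, $\nu\ge1$, with smooth coefficients, such that for every $h\in C_c^\infty(\R\times U)$ the function $G^{ab}_\nu h$ is a wave, and
\begin{equation}\label{G}
G^{ab}_\nu h=h\cos(\nu\ell)\,(\delta_a-\delta_b)+O(1/\nu)\quad\text{uniformly in }\R\times U.
\end{equation}
Moreover, for every bounded smooth $f:\R\times U\to\R^A$,
\begin{equation}\label{RL}
\langle G^{ab}_\nu h,f\rangle\to0,\qquad\|G^{ab}_\nu h\|^2\to\|h\|^2\qquad\text{as }\nu\to\infty,\text{ uniformly in }t\in\R.
\end{equation}
\end{Lemma}

\begin{proof}
The vector $d=a-b$ is orthogonal to $a+b$. Hence $a+b=2\sigma k$ for some $\sigma\in\R$ and some unit vector $k\perp d$; if $a+b=0$, this uses $N\ge2$. Consequently,
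\[
M(\delta_a-\delta_b)=\big(d,\ \sigma(d\otimes k+k\otimes d)\big).
\]
For a smooth scalar function $\psi(t,x)$, set
\[
\vw=(k\cdot\Grad\psi)\,d-(d\cdot\Grad\psi)\,k,\qquad L\psi=\big(\Delta_x\vw,\ -\partial_t(\Grad\vw+\Grad\vw^T)\big).
\]
As $\Div\vw=0$, any $g$ with $Mg=L\psi$ satisfies \eqref{wave}. The operator $L$ is homogeneous of order three, with constant coefficients. If $\psi=F(\ell)$, then $\vw=F'(\ell)\,d$ and $L\psi=F'''(\ell)\,M(\delta_a-\delta_b)$.

Take $F(z)=-\nu^{-3}\sin(\nu z)$. Then $F'''(z)=\cos(\nu z)$, while $F,F',F''$ are $O(1/\nu)$. By the Leibniz rule,
\[
L\big(hF(\ell)\big)=h\cos(\nu\ell)\,M(\delta_a-\delta_b)+r_\nu h,
\]
where $r_\nu$ is a linear differential operator and $r_\nu h=O(1/\nu)$ uniformly. We define
\[
G^{ab}_\nu h=h\cos(\nu\ell)\,(\delta_a-\delta_b)+Br_\nu h.
\]
Then \eqref{G} holds, and $G^{ab}_\nu h$ is a wave because $MG^{ab}_\nu h=L(hF(\ell))$.

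Finally, for $H\in C_c^\infty(\R\times U)$, one integration by parts in the direction $k$ gives $\int_UH\cos(\nu\ell)\dx=O(1/\nu)$ uniformly in $t$. Thus \eqref{RL} follows from \eqref{G} and the identity $|\delta_a-\delta_b|^2\cos^2(\nu\ell)=1+\cos(2\nu\ell)$.
\end{proof}

\subsubsection{Iteration}

Apply Lemma \ref{L}, with $\nu$ large, to some $h$ supported in $\{t>0\}$ with $h(t_*)\not\equiv0$. We get a wave $g^*$ supported in $\{t>0\}$ with $g^*(t_*)\not\equiv0$. After multiplying it by a small constant, we have two subsolutions
\[
\lambda^{0,\pm}=\Ov\lambda\pm g^*,\qquad\text{and we put}\quad\varepsilon=\tfrac12\|g^*(t_*)\|^2>0.
\]
Let $(a_n,b_n)_{n\ge1}$ run cyclically through all pairs of distinct elements of $A$. Choose $\chi_n\in C_c^\infty(\R\times U)$ with $0\le\chi_n\le1$ and $\chi_n\to1$ at every point. For each sign $\pm$, which we omit from the notation, define
\begin{equation}\label{rec}
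h_n=\chi_n\,\lambda^{n-1}_{a_n}\lambda^{n-1}_{b_n},\qquad g^n=G^{a_nb_n}_{\nu_n}h_n,\qquad\lambda^n=\lambda^{n-1}+g^n.
\end{equation}
The frequency $\nu_n$ is the same for both signs. We take it so large that $\lambda^n$ is a subsolution and, at every time $t\in\R$,
\begin{gather}
|\langle g^n,f\rangle|\le\varepsilon2^{-n}\quad\text{for }f\in\{g^*,\lambda^0,\dots,\lambda^{n-1}\},\label{orth}\\
\|h_n\|^2\le\|g^n\|^2+2^{-n}.\label{gain}
\end{gather}

This is possible. Conditions \eqref{orth} and \eqref{gain} hold for all large $\nu_n$ by \eqref{RL}. As for positivity, a probability vector satisfies $\lambda_a-\lambda_a\lambda_b\ge\lambda_a^2$ whenever $a\ne b$. Hence \eqref{G} gives
\[
\lambda^n_a\ge(\lambda^{n-1}_a)^2-O(1/\nu_n)\quad\text{for all }a\in A.
\]
For large $\nu_n$, the right-hand side is positive on the compact set $\operatorname{supp}\chi_n$. Outside this set, $\lambda^n=\lambda^{n-1}$.

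\subsubsection{Convergence}

Fix an arbitrary time $t$. For $n>j$, condition \eqref{orth} yields $|\langle\lambda^n-\lambda^j,\lambda^j\rangle|\le\varepsilon2^{-j}$, and therefore
\begin{equation}\label{cauchy}
0\le\|\lambda^n-\lambda^j\|^2\le\|\lambda^n\|^2-\|\lambda^j\|^2+\varepsilon2^{1-j}.
\end{equation}
In particular, $\liminf_n\|\lambda^n\|^2\ge\limsup_j\|\lambda^j\|^2$. Since $\|\lambda^n\|^2\le|U|$, the norms converge. Using \eqref{cauchy} again, we conclude that $\lambda^n(t)$ converges in $L^2(U)$. The values of the limit $\lambda(t)$ are probability vectors.

It follows that $g^n(t)\to0$, and so $h_n(t)\to0$ in $L^2(U)$ by \eqref{gain}. On the other hand, $h_n(t)\to\lambda_a(t)\lambda_b(t)$ along the indices with $(a_n,b_n)=(a,b)$. Thus
\[
\lambda_a(t)\lambda_b(t)=0\quad\text{a.e.\ in }U\text{ whenever }a\ne b.
\]
This means that $\lambda(t)=\delta_{\vu(t)}$, where $\vu(t)=V\lambda(t)$ takes its values in $A$. In particular, $|\vu(t)|=1$ and $S\lambda(t)=\vu(t)\otimes\vu(t)$.

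As $t$ was arbitrary, dominated convergence in \eqref{sub} gives \eqref{u1} and \eqref{u2}. By \eqref{u2}, the bounded map $t\mapsto\vu(t)$ is weakly continuous in $L^2(U)$. Its norm is constant, so it is strongly continuous. Hence $\vu$ is a unit flow.

It remains to compare the two signs. The functions $\lambda^{0,\pm}$ coincide for $t<0$, and \eqref{rec} applies the same local operations to both. So $\lambda^{n,+}=\lambda^{n,-}$ for $t<0$, and by continuity for $t=0$. This gives $\vu^+(0)=\vu^-(0)$. At time $t_*$, summing \eqref{orth} with $f=g^*$ for both signs, we get
\[
\langle\lambda^+-\lambda^-,g^*\rangle\ge2\|g^*\|^2-2\varepsilon=2\varepsilon>0.
\]
Since $\lambda^\pm=\delta_{\vu^\pm}$, we have proved the following.

\begin{Proposition}\label{Prop}
For every nonempty bounded open set $U\subset\R^N$ and every $t_*>0$, there are unit flows $\vu^+,\vu^-$ in $U$ with $\vu^+(0)=\vu^-(0)$ and $\vu^+(t_*)\ne\vu^-(t_*)$.
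\end{Proposition}

\subsection{Piecewise constant data}\label{P}

Cutting one of the pieces into countably many slabs if necessary, we may assume that the partition consists of infinitely many nonempty open sets $Q_1,Q_2,\dots$ Let $\vu_i^\pm$ be the deterministic unit flows given by Proposition \ref{Prop} for $U=Q_i$ and $t_*=1/i$. Define a constant $\Lambda$ and random speeds $\alpha_i>0$ by
\begin{equation}\label{speed}
\Lambda=\Ov\vr\,\Ov\vt+\frac{2\mathcal E}{N|Q|},\qquad\frac1N\vr_i\alpha_i^2+\vr_i\vt_i=\Lambda.
\end{equation}
The $\alpha_i$ are $\mathfrak F_0$-measurable, and they lie between two positive deterministic constants independent of $i$. We set
\[
\vm_0=\vr_i\alpha_i\vu_i^+(0)=\vr_i\alpha_i\vu_i^-(0)\quad\text{in }Q_i.
\]
This field is bounded and $\mathfrak F_0$-measurable. The required bound on the energy holds because
\[
\frac12\frac{|\vm_0|^2}{\vr_0}=\frac N2(\Lambda-\vr_0\vt_0)\ge\frac{\mathcal E}{|Q|}\quad\text{a.e.\ in }Q.
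\]

\subsection{Rescaling time}\label{R}

Following \cite{CFF}, we introduce
\[
\zeta(t)=\exp\Big(-\frac12W(t)\Big),\qquad T(t)=\int_0^t\zeta(z)\,\D z.
\]
Given a deterministic sequence of signs $\kappa=(\kappa_i)_{i\ge1}$, we define
\begin{equation}\label{sol}
\vr=\vr_i,\qquad\vt=\zeta(t)^2\vt_i,\qquad\vm=\zeta(t)\,\vr_i\alpha_i\,\vu_i^{\kappa_i}\big(\alpha_iT(t),x\big)\qquad\text{for }x\in Q_i.
\end{equation}
Unit flows have modulus one at every time. Hence, for all $t\ge0$,
\begin{equation}\label{thermo}
E=\zeta^2E_0,\qquad p=\zeta^2\vr_0\vt_0,\qquad s=s_0-c_vW,
\end{equation}
where $s_0=c_v\log\vt_0-\log\vr_0$. The initial values are $[\vr_0,\vm_0,E_0]$ for every $\kappa$, and the sign conditions of Definition \ref{D} are satisfied.

Each $\vu_i^{\kappa_i}$ is a deterministic continuous curve in $L^2(Q_i)$, and $\alpha_iT$ is a continuous adapted process. Since $\sum_i|Q_i|<\infty$ and the factors $\vr_i\alpha_i$ are uniformly bounded, $\vm$ is a continuous adapted process in $L^2(Q;\R^N)$.

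\subsection{Field equations}\label{S}

All series below have $i$-th term of order $|Q_i|$, pathwise and locally uniformly in time. They therefore converge locally uniformly.

\subsubsection{Mass, total energy, entropy}

At a fixed time, each of the fluxes $\vm$, $(E+p)\vm/\vr$ and $s\vm$ is equal in $Q_i$ to a constant multiple of $\vu_i^{\kappa_i}(\alpha_iT(t))$. By \eqref{u1}, the flux integrals in \eqref{mass}, \eqref{en} and \eqref{ent} vanish. As $\vr=\vr_0$, this proves \eqref{mass}. By \eqref{thermo},
\[
\int_QE\varphi\dx=e^{-W}\int_QE_0\varphi\dx,\qquad\int_Q\vr s\varphi\dx=\int_Q\vr_0s_0\varphi\dx-W\int_Qc_v\vr_0\varphi\dx.
\]
The first process is a continuous semimartingale satisfying \eqref{en}, by \eqref{chain} with $\beta=-1$. The second identity is \eqref{ent} with equality.

\subsubsection{Momentum equation}

Let $\bfphi\in C^1(\Ov Q;\R^N)$, and abbreviate $\vu_i=\vu_i^{\kappa_i}(\alpha_iT(t),x)$. Then
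\[
\int_Q\vm\cdot\bfphi\dx=\zeta J,\qquad J=\sum_i\vr_i\alpha_i\int_{Q_i}\vu_i\cdot\bfphi\dx.
\]
By \eqref{u2} and $T'=\zeta$, the adapted process $J$ has $C^1$ paths, and
\[
\begin{split}
\zeta J'&=\sum_i\zeta^2\vr_i\alpha_i^2\int_{Q_i}\Big(\vu_i\otimes\vu_i-\frac1N\I\Big):\Grad\bfphi\dx\\
&=\int_Q\Big(\frac{\vm\otimes\vm}{\vr}+p\I\Big):\Grad\bfphi\dx-\zeta^2\Lambda\int_Q\Div\bfphi\dx,
\end{split}
\]
where we used \eqref{speed}. The last integral vanishes if $\bfphi\cdot\mathbf n|_{\partial Q}=0$. Now \eqref{chain} with $\beta=-\frac12$ shows that $\zeta J$ is a continuous semimartingale for every $\bfphi$, and that \eqref{mom} holds. Thus \eqref{sol} defines a weak solution for every $\kappa$.

\subsection{Infinitely many solutions}\label{N}

Suppose that $\kappa$ and $\kappa'$ differ in infinitely many entries. Fix a sample point and $\delta>0$. Since $T(\delta)>0$ and $\inf_i\alpha_i>0$, there is an index $i$ with $\kappa_i\ne\kappa_i'$ and $\alpha_iT(\delta)>1/i$. Hence $\alpha_iT(t)=1/i$ for some $t\in(0,\delta)$. By the choice of $\vu_i^\pm$, the two momenta differ in $Q_i$ at this time, and by continuity at all nearby times.

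Finally, let $\eta$ range over all sequences of signs, and take
\[
\kappa=(\eta_1,\ \eta_1,\eta_2,\ \eta_1,\eta_2,\eta_3,\ \dots).
\]
Any two of these sequences differ in infinitely many entries. We obtain a continuum of distinct weak solutions with the same initial data, and Theorem \ref{T} is proved. \qed

\section{Appendix}

For a continuous semimartingale $X$, the Stratonovich and It\^o differentials are related by $X\circ\D W=X\,\D W+\frac12\D[X,W]$; see \cite[Chapter IV]{RY}. In particular, $\int_0^\tau X\circ\D W=XW(\tau)$ if $X$ is $\mathfrak F_0$-measurable and independent of time.

Let $\beta\in\R$, and let $J$ be an adapted process with $C^1$ paths. By It\^o's formula, $X=e^{\beta W}J$ is a continuous semimartingale, with
\[
\D X=e^{\beta W}J'\dt+\beta X\,\D W+\tfrac12\beta^2X\dt.
\]
Therefore $\D[X,W]=\beta X\dt$, and
\begin{equation}\label{chain}
\D X=e^{\beta W}J'\dt+\beta X\circ\D W.
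\end{equation}

\end{document}
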